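\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{clm}{Claim}[thm]

\newcommand{\mkt}{\ensuremath{M(K_{3,3})}}
\newcommand{\mks}{\ensuremath{M^{*}(K_{3,3})}}
\newcommand{\ifc}{internally $4$-connected}
\newcommand{\mob}{M\"{o}bius}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\del}{\backslash}
\newcommand{\si}{\operatorname{si}}
\newcommand{\AG}{\mathrm{AG}(4,2)}
\newcommand{\PG}{\mathrm{PG}(3,2)}
\newcommand{\Df}{\Delta_{4}^{*}}

\begin{document}

\title[Binary matroids with no $N_{10}$-minor]
{The Internally $4$-Connected Binary Matroids With No $N_{10}$-Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matroid $N_{10}$ is a self-dual single-element extension of \mkt.
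We determine the \ifc\ binary matroids that do not have it as a minor.
They are graphic, or cographic, or arise from a graph embedded in the
projective plane, or are, up to duality, minors of six sporadic
matroids. This extends the theorem of Mayhew, Royle and Whittle on
excluding \mkt\ to a class that also contains all regular matroids.
\end{abstract}

\maketitle

\section{Introduction}

Few minor-closed classes of binary matroids have an exact structural
description. Two of the principal examples are the following.

\begin{thm}\label{old}
Let $M$ be an \ifc\ binary matroid.
\begin{enumerate}[(i)]
\item \textup{(Seymour~\cite{Sey80})} $M$ is regular if and only if it is
graphic, cographic, or isomorphic to $R_{10}$.
\item \textup{(Mayhew, Royle and Whittle~\cite{MRW10})} $M$ has no
\mkt-minor if and only if it is cographic, a \mob\ matroid, or one of
$18$ sporadic matroids.
\end{enumerate}
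\end{thm}

Let $N_{10}$ be the binary matroid obtained from \mkt\ by adding an
element that forms a triangle with two disjoint edges. It is self-dual
and non-regular. The class of binary matroids with no $N_{10}$-minor
therefore contains both classes of Theorem~\ref{old} and their duals.
We characterize its \ifc\ members.

One new family appears. Let $G$ be a graph cellularly embedded in the
projective plane, and let $\Sigma$ be a set of edges that meets exactly
the one-sided cycles in an odd number of edges. Take independent vectors
over $\mathrm{GF}(2)$, one for each vertex and one more called $t$.
Represent an edge $uv$ by $u+v+t$ if it is in $\Sigma$, and by $u+v$
otherwise. These vectors, together with $t$, form a matroid $L(G)$,
which we call a \emph{crosscap matroid}.

\begin{thm}\label{main}
An \ifc\ binary matroid $M$ has no $N_{10}$-minor if and only if either:
\begin{enumerate}[(i)]
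\item $M$ is graphic or cographic;
\item $M$ is a crosscap matroid; or,
\item $M$ or $M^{*}$ is isomorphic to a minor of $\AG$, $T_{12}$,
$M_{11,21}$, $M_{7,14}^{a}$, $M_{7,14}^{b}$, or $M_{7,14}^{c}$.
\end{enumerate}
\end{thm}

Here $T_{12}$ and $M_{11,21}$ are as in~\cite{MRW10}. The last three
matroids have rank~$7$ and $14$ elements, and are defined in
Section~\ref{secsp}. The \mob\ matroids are the duals of the crosscap
matroids of \mob\ ladders, drawn with their spokes passing through the
crosscap. Thus two ladder-like families are replaced by one that draws
on every projective-planar graph.

The proof does not use Theorem~\ref{old}(ii), and every case-check that
it needs, beyond the quoted results, is written out by hand. In
Corollary~\ref{recover} we recover Theorem~\ref{old}(ii) for matroids
with more than $21$ elements, so what remains of that theorem is a
finite check.

Other work in this direction includes~\cite{MRW17}, which treats
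subclasses of the class in Theorem~\ref{old}(ii), and the theorems of
Mayhew and Royle~\cite{MR12} on excluding $M(K_{5}\del e)$ and of Ding
and Wu~\cite{DW15} on excluding $P_{9}$. The closest results are due to
Zhou~\cite{Zho04} and Kingan~\cite{Kin14}, who exclude $N_{10}$ together
with the \mob\ matroid $\Delta_{4}$ and its dual; see
Theorem~\ref{zhou}. Under the name $E_{5}$, the matroid $N_{10}$ also
plays a part in work of Kingan and Lemos~\cite{KL02} on almost-graphic
matroids. Crosscap matroids are not new objects. They are complete lift
matroids in the sense of Zaslavsky~\cite{Zas91}, their duality is studied
by Slilaty~\cite{Sli02}, and the underlying signed graphs appear in the
Lov\'asz--Slilaty description of signed graphs with no two disjoint odd
cycles~\cite{Sli07}. Our use of jumps, crosses and tripods follows
Robertson and Seymour~\cite{RS90} and Norin and Thomas~\cite{NT16}.

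Section~\ref{secpre} collects tools. In Section~\ref{secext} we dispose
of matroids that contain $R_{10}$, $R_{12}$, or one of two further small
matroids. Section~\ref{seccross} introduces five minimal obstructions to
being a crosscap matroid, and Section~\ref{secemb} constructs the
embedding when they are absent. In Section~\ref{secsp} we show that each
obstruction confines us to a sporadic matroid. Section~\ref{secmain}
completes the proof, and the appendix shows that the sporadic matroids
have no $N_{10}$-minor.

\section{Preliminaries}\label{secpre}

Terminology follows~\cite{Oxl11} and~\cite{MRW10}. All matroids are
binary and are given by vectors over $\mathrm{GF}(2)$. When we write a
minor as $M/C\del D$, the set $C$ is independent and $D$ is
coindependent.

\subsection{Lines and lifts}

We write $\spn{X}$ for the span of $X$, and $N+y$ for the extension of
$N$ by a point $y\in\spn{N}$. A \emph{line} or \emph{plane} is the set of
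non-zero vectors in a subspace of dimension two or three. To
\emph{attach a triad} to a line $L$ is to add the three points $x+L$,
where $x$ is a new coordinate vector. If $x$ is added as well, we have
attached a \emph{quad}. Contracting $x+\ell$ from the triad leaves the
two points of $L-\ell$. We obtain $\Delta_{L}(N)$ from $N$ by deleting
any points of $L$ and attaching a triad to $L$. A \emph{star} on a plane
$W$ is a set of four independent points whose pairwise sums lie in $W$.
The sum of all four is the remaining point of $W$.

Let $(X,Y)$ be a $3$-separation of a $3$-connected matroid, with
$|X|\geq4$. Then $\spn{X}$ and $\spn{Y}$ meet in a line $L$. The point
set $X\cup L$ is $3$-connected. Dually, $X$ with a triad attached to $L$
is $3$-connected apart from series pairs~\cite[(4.3)]{Sey80}.

A coextension of $N$ by $x$ \emph{lifts} some set $f$ of elements,
replacing each $e\in f$ by $e+x$. The set $f$ is determined up to adding
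a cocycle, and its sum in $N^{*}$ is the point by which $N^{*}$ is
extended. The \emph{weight} of the coextension is the least size of a
representative $f$. If $N$ is $3$-connected, then the coextension is
$3$-connected exactly when its weight is at least two. If $f=\{e,e'\}$,
then it has $\Delta_{L}(N)$ as a restriction, where $L$ is the line
through $e$ and $e'$.

\subsection{Known results}

\begin{thm}[Seymour~\cite{Sey80}]\label{sey}
Let $M$ be $3$-connected.
\begin{enumerate}[(i)]
\item If $N$ is a $3$-connected minor of $M$ with at least four elements
and is not a wheel, then $M$ is obtained from a copy of $N$ by a sequence
of $3$-connected single-element extensions and coextensions.
\item If $M$ is regular with no $R_{10}$- or $R_{12}$-minor, then $M$ is
graphic or cographic.
\end{enumerate}
\end{thm}

\begin{thm}[Zhou~\cite{Zho04}, Kingan~\cite{Kin14}]\label{zhou}
An \ifc\ non-regular matroid with no minor isomorphic to $N_{10}$,
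$\Delta_{4}$, or $\Df$ is isomorphic to a minor of $T_{12}$.
\end{thm}

The matroid $\Delta_{4}$ is called $\widetilde{K}_{5}$ by Zhou and
$S_{10}$ by Kingan. Neither $T_{12}$ nor $M_{11,21}$ has an \mkt-minor.
For $T_{12}$ this holds because each single-element deletion is a \mob\
matroid, and for $M_{11,21}$ see~\cite[Section~2.6]{MRW10}. The dual of
$M_{11,21}$ consists of seven triads, one attached to each line of a
plane.

\begin{thm}[Asano, Nishizeki and Seymour~\cite{ANS84}]\label{ans}
Every triangle of a $3$-connected non-graphic binary matroid is a
triangle of some $F_{7}$- or \mks-minor.
\end{thm}

Let $(Y,X)$ be an exact $3$-separation of $N=M/C\del D$. A
\emph{blocking sequence} is a minimal sequence $e_{1},\ldots,e_{n}$ in
$C\cup D$ such that none of $(Y,X\cup e_{1})$,
$(Y\cup e_{i},X\cup e_{i+1})$, $(Y\cup e_{n},X)$ is a $3$-separation of
the minor in which the named elements are restored. The next result
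comes from~\cite{GGK00} and~\cite[Section~2.3]{MRW10}.

\begin{lem}\label{block}
With this notation, the following hold.
\begin{enumerate}[(i)]
\item A blocking sequence exists if and only if $(Y,X)$ does not extend
to a $3$-separation of $M$. If $n>1$, then $e_{2},\ldots,e_{n}$ is a
blocking sequence for $(Y\cup e_{1},X)$.
\item Suppose that $|Y|\geq4$, and that $e_{1}$, when restored, is in
series or parallel with an element $y\in Y$ that is in neither the
closure nor the coclosure of $X$ in $N$. Then exchanging $y$ with
$e_{1}$ gives an isomorphic minor for which $e_{2},\ldots,e_{n}$ is a
blocking sequence.
\item Suppose that $M$ is \ifc, that $N$ is $3$-connected with at least
eight elements, and that $Y$ is a four-element circuit-cocircuit. Then
$M$ has a minor isomorphic to a $3$-connected single-element extension or
coextension of $N$ in which $Y$ is not a circuit-cocircuit.
\end{enumerate}
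\end{lem}

\subsection{Bridges}

Let $V$ be a subspace of $\spn{M}$. A \emph{bridge} of $V$ is a connected
component $J$ of the quotient $M/V$, and its \emph{attachment space} is
$\spn{J}\cap V$. An \emph{ear} of $J$ is a non-zero vector that is the
sum of a circuit of $M/V$ contained in $J$. The ears span the attachment
space. If $M$ is $3$-connected, $\dim V\geq2$, and $J$ has positive rank
in $M/V$, then the attachment space has dimension at least two. Bridges
of a set $S\subseteq E(M)$ are the components of $M/S$. For any ear $y$
of such a bridge, $(M|S)+y$ is a minor of $M$.

\begin{lem}\label{ears}
Let $J$ be a bridge with attachment space $A$.
\begin{enumerate}[(i)]
\item If neither of two subspaces contains $A$, then some ear of $J$ lies
in neither of them.
\item If $\dim A\geq2$, then deletions and contractions reduce $J$ to a
triad on a line in $A$. We can require the line to contain a given ear,
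or the triad to contain a given element.
\item If $\dim A=3$, then $J$ reduces to a star on $A$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in $M/V$. Given a non-zero functional $\phi$ on $A$, call a cycle
in $J$ odd if $\phi$ is $1$ on its sum. Every element of $J$ is in an odd
circuit. Indeed, if $e$ is outside an odd circuit $O$, then connectivity
gives a connected restriction of corank two containing $O\cup e$, and its
two circuits through $e$ have opposite parities.

Let $R\subseteq J$ be connected, with no odd cycle, and let $O$ be an odd
circuit meeting $R$. Then $O-R$ is a disjoint union of circuits of $J/R$,
and one of them, $P$, is odd. As $P$ is independent, $R\cup P$ is
connected, and its corank is one more than that of $R$. So any circuit
with non-zero sum extends to a connected restriction of corank $k$ whose
cycles have distinct sums, for each $k\leq\dim A$.

For $k\leq3$, a connected binary matroid of rank $k$ has a spanning
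circuit. Dually, our restriction contracts to $U_{1,k+1}$, and when $k=2$
we can keep any given element. This proves (ii) and (iii). For (i), take
functionals $\phi_{1},\phi_{2}$ that vanish on the two subspaces but not
on $A$. Start with a $\phi_{1}$-odd circuit. If it is not $\phi_{2}$-odd,
extend it once using $\phi_{2}$. One of the two new circuits is odd for
both.
\end{proof}

Let $N$ be a $3$-connected minor of $M$. A point $y$ is \emph{available}
for $N$ if $y\in N$ or $N+y$ is isomorphic to a minor of $M$. We call $N$
\emph{rigid} if no $3$-connected single-element coextension of $N$ is
isomorphic to a minor of $M$.

Suppose that $N=M/C\del D$ is rigid. Then $M\del D$ consists of a series
extension $S$ of $N$ and some coloops. A \emph{projection} contracts all
but one element of each series class of $S$. It takes every ear to zero
or to an available point. A vector $y\in\spn{S}$ \emph{splits} a class if
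its expression as a sum of elements of $S$ uses some, but not all, of
that class. If $y$ splits the class of $e\in N$, then a change of
survivor in that class adds $e$ to the image of $y$.

\begin{lem}\label{rigid}
Let $M$ be $3$-connected and let $N$ be rigid, with $|E(N)|\geq4$.
\begin{enumerate}[(i)]
\item If $M$ has a minor obtained from $N$ by adding an element in series
or parallel with $e$, then $M$ has a $\Delta_{L}(N)$-minor for some line
$L$ of available points with $e\in L$.
\item If $r(M)>r(N)$, then $M$ has a $\Delta_{L}(N)$-minor for some line
$L$ of available points.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We can choose $S$ so that either the class $P$ of $e$ has at least
two elements, or some ear projects to $e$. We make two observations.
First, if $y\notin\spn{P}$, then some projection takes $y$ outside
$\{0,e\}$. This is clear if $y$ splits no other class, and otherwise we
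change the survivor in that class. Second, if an ear $y$ splits the class
of an element $g$ and has an image $y'\notin\{0,g\}$, then $y$ and two
elements of that class form a triad on the line $\{g,y',y'+g\}$.

Suppose that $|P|\geq2$. The union of $P$ and the bridges attached within
$\spn{P}$ is not $2$-separating, so some other bridge has an ear that
splits $P$. The vectors that do not split $P$ form a subspace. By
Lemma~\ref{ears}(i) some ear splits $P$ and lies outside $\spn{P}$, and
the two observations apply.

Suppose that $P=\{e\}$ and that an ear $y$ projects to $e$. If $y$ splits
a class, use the second observation. Otherwise $y=e$. As $M$ is simple,
the bridge has positive rank, so it reduces to a triad on a line through
$e$. By the first observation some projection is injective on this line.

(ii) If $S\neq N$, use (i). Otherwise some bridge has positive rank, and
Lemma~\ref{ears}(ii) applies.
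\end{proof}

\section{Extensions of $M(K_{3,3})$}\label{secext}

The points spanned by \mkt\ are the non-empty even sets of vertices. The
pairs inside one colour class form a line $L$, and \mkt\ is the union of
three triads $b_{i}+L$. The points of $L$ and the points $b_{i}+b_{j}$
are the other edges of $K_{6}$. A $4$-set meets the colour classes in
$3+1$ or $2+2$ vertices, so up to symmetry there are three further
extensions:
\begin{gather*}
Q=\mkt+b_{1},\qquad R_{10}=\mkt+(b_{1}+b_{2}+b_{3}),\\
N_{10}=\mkt+(b_{1}+b_{2}+\ell)\quad(\ell\in L).
\end{gather*}
Thus $Q$ consists of a quad and two triads on the same line.

The matroid \mks\ is the complement of two skew lines in $\PG$. It is a
$3\times3$ grid whose rows and columns are its triangles. Replacing a
triangle by a quad on it gives $Q^{*}$, and replacing it by two triads
gives $R_{12}$. A coextension \emph{breaks} a triangle if it lifts an odd
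number of its elements. The list above has the following consequence.

\begin{lem}\label{five}
Suppose that $M$ has no minor isomorphic to $N_{10}$, $R_{10}$, $Q$, or
$Q^{*}$. Then every rank-$5$ minor of $M$ with an \mkt-restriction is
graphic. Dually, a coextension of \mks\ that is a minor of $M$ breaks at
most two triangles.
\end{lem}

In $N_{10}$, let $y$ be the $4$-set and let $g$ be the edge disjoint from
it. There are exactly two triangles, which meet in $y$, and exactly two
triads, which meet in $g$. No triangle meets a triad. We have
$N_{10}/g\cong\mks$. So $N_{10}^{*}$ is a non-graphic extension of \mkt\
with a triangle, which shows that $N_{10}$ is self-dual. It is the
coextension of \mks\ that breaks two rows and two columns.

\begin{lem}\label{apex}
If $M/t$ is graphic and $M\del t$ is cographic for some element $t$, then
$M$ has no $N_{10}$-minor.
\end{lem}

\begin{proof}
It suffices to show that $N_{10}$ has no such element. We cannot take
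$t=g$. Contracting one element other than $g$ from each triad gives
$F_{7}$, up to a parallel element, so $t$ is in no triad. By duality it
is in no triangle. This accounts for all ten elements.
\end{proof}

\begin{lem}\label{quad}
Let $N$ be $Q$ or $Q^{*}$, and let $y$ be a point that is neither in the
quad nor in the span of the other six elements. Then $N+y$ has an
$N_{10}$-minor, or $N=Q$ and $N+y$ has an $R_{10}$-minor. Consequently an
\ifc\ matroid with no $N_{10}$- or $R_{10}$-minor has no $Q$- or
$Q^{*}$-minor.
\end{lem}

\begin{proof}
Translating the quad by a point of its line is an automorphism of $N$. If
$N=Q$, we can therefore assume that $y$ is $b_{1}+b_{i}+\ell$ or
$b_{1}+b_{2}+b_{3}$, and we delete $b_{1}$. If $N=Q^{*}$, with quad
$x+\spn{L}$, we can assume that $y=x+v$ for a grid point $v\notin L$.
Deleting $v$ leaves the coextension of \mks\ that lifts $L\cup v$. This
breaks two rows and two columns. The last sentence follows from
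Lemma~\ref{block}(iii) and duality.
\end{proof}

\begin{lem}\label{rten}
If $M$ is $3$-connected with an $R_{10}$-minor and no $N_{10}$-minor,
then $M$ or $M^{*}$ is a restriction of $\AG$.
\end{lem}

\begin{proof}
Take $R_{10}$ to be the vectors of weight three in $\mathrm{GF}(2)^{5}$,
and $\AG$ to be the vectors of odd weight. Each point of even weight is a
sum of two elements of $R_{10}$, and the automorphism group of $R_{10}$
is doubly transitive. One such point gives an $N_{10}$-restriction, so
they all do. The six odd points outside $R_{10}$ are equivalent under the
automorphisms of \mkt. By Theorem~\ref{sey}(i) and duality, we can assume
that $M$ has a minor $R=R_{10}+j$, where $j$ is the all-ones vector. Only
odd points are available for $R$, and they contain no line. By
Lemma~\ref{rigid}(ii) it suffices to prove that $R$ is rigid.

The elements of $R_{10}$ are the vectors $j+e$, for $e$ an edge of
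$K_{5}$. Deleting one of them from $R$ leaves $Q$. The quad consists of
$j$ and the triangle of $K_{5}$ disjoint from $e$. These ten quads span
the cycle space of $R$. So a coextension of non-zero weight lifts an odd
number of elements of some quad. By the dual of Lemma~\ref{quad} it has
weight at most one on the corresponding copy of $Q$, and so weight at
most two on $R$.

Suppose that it lifts exactly two elements. If both are in $R_{10}$, then
deleting $j$ gives the dual of an extension of $R_{10}$ by an even point.
If one is $j$, then contracting the other gives an extension of $R_{10}$
by an even point. In both cases $N_{10}$ appears.
\end{proof}

\begin{lem}\label{rtwelve}
An \ifc\ matroid $M$ with no $N_{10}$- or $R_{10}$-minor has no
$R_{12}$-minor.
\end{lem}

\begin{proof}
Lemma~\ref{five} applies to $M$, by Lemma~\ref{quad}. Write
$R_{12}=X\cup Y$, where $X=\mks-L$ and $Y=(b_{1}+L)\cup(b_{2}+L)$. Each
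non-trivial coset of $\spn{L}$ in $\spn{X}$ contains two elements of $X$
and two other points $u,u'$. Contract an element of $X$ from a different
coset. According to which of its two elements we choose, $X$ yields the
triad $u+L$ or the triad $u'+L$, and with $Y$ this forms \mkt. Applying
Lemma~\ref{five} to both choices shows that every available point lies in
$X\cup Y\cup L\cup\{b_{1}+b_{2}\}$. There is an isomorphism from $R_{12}$
to its dual that exchanges $X$ and $Y$. So if a coextension by $x$ is a
minor of $M$, then either $x$ is in series with an element of $Y$, or
$(Y,X\cup x)$ is a $3$-separation.

Choose an $R_{12}$-minor and a blocking sequence $e_{1},\ldots,e_{n}$ for
$(Y,X)$, with $n$ least. By Lemma~\ref{block}(ii), $e_{1}$ is not in
series or parallel with an element of $Y$. So $e_{1}$ is the point
$b_{1}+b_{2}$, and $n\geq2$. Now $(Y,X\cup e_{2})$ is a $3$-separation
and $(Y\cup e_{1},X\cup e_{2})$ is not. Hence $e_{2}$ is a coextension
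element that we can take to lift $e_{1}$ and no element of $Y$. That is,
$e_{1}=b_{1}+b_{2}+e_{2}$ when both are restored.

Suppose that $e_{2}$ is not in series with $e_{1}$. Then $X\cup e_{2}$ is
a bridge of $Y$, and it reduces to a triad $b_{3}+L$ containing $e_{2}$.
This takes $e_{1}$ into the coset of $b_{1}+b_{2}+b_{3}$, contrary to
Lemma~\ref{five}. So $e_{2}$ is in series with $e_{1}$. Exchange them,
applying Lemma~\ref{block}(ii) to $(Y\cup e_{1},X)$. In the resulting
minor on $X\cup Y\cup\{e_{2},\ldots,e_{n}\}$, neither $(Y\cup e_{2},X)$
nor $(Y,X\cup e_{2})$ extends to a $3$-separation. So $(Y,X)$ has a
shorter blocking sequence, a contradiction.
\end{proof}

Let $\cC$ be the class of matroids with no minor isomorphic to $N_{10}$,
$R_{10}$, $R_{12}$, $Q$, or $Q^{*}$. It is closed under duality. The next
lemma is immediate from Theorem~\ref{ans}.

\begin{lem}\label{twotriads}
Let $L$ be a triangle of a $3$-connected non-graphic matroid. The matroid
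obtained by replacing $L$ with two triads on $L$ is not in $\cC$.
\end{lem}

\begin{lem}\label{graphic}
Let $M\in\cC$ be $3$-connected with an \mkt-minor. If $M$ has no
$\Delta_{4}$- or $\Df$-minor, then $M$ is graphic.
\end{lem}

\begin{proof}
Let $M$ be a smallest counterexample. By Theorems~\ref{sey}(ii)
and~\ref{zhou}, it is neither regular nor \ifc. Take a $3$-separation
$(X,Y)$ with $|X|,|Y|\geq4$, whose spans meet in the line $L$. We can
assume that an \mkt-minor meets $Y$ in a triad or in at most two
elements. Then the matroid $M'$, consisting of $X$ and a triad on $L$,
also has an \mkt-minor. By Lemma~\ref{ears}(ii), $M'$ is a proper minor
of $M$, so it is graphic. It is not cographic, so by the dual of
Theorem~\ref{ans} the new triad is a triad of an \mkt-minor. Thus $X$
reduces to two triads on $L$, and $Y\cup L$ is graphic by
Lemma~\ref{twotriads}. Also $X\cup L$ is regular, since up to parallel
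elements it comes from $M'$ by a $Y$-$\Delta$ operation. So $M$ is a
$3$-sum of regular matroids, and is regular, a contradiction.
\end{proof}

\section{Crosscap matroids}\label{seccross}

The construction of $L(G)$ makes sense for any \emph{signed graph}, that
is, any graph with a set $\Sigma$ of \emph{odd} edges. It produces
exactly the coextensions of $M(G)$. The matroid is unchanged by
\emph{switching}, which adds an edge cut to $\Sigma$.

\subsection{Basic properties}

\begin{prop}\label{dual}
The dual of a crosscap matroid $L(G)$ is $L(G^{*})$, where $G^{*}$ is the
surface dual of $G$. Hence $L(G)/t$ is graphic, $L(G)\del t$ is
cographic, and $L(G)$ has no $N_{10}$-minor.
\end{prop}

\begin{proof}
A cycle of $G$ and a cycle of $G^{*}$ cross an odd number of times
exactly when both are one-sided. So the cycle spaces of $L(G)$ and
$L(G^{*})$ are orthogonal. By Euler's formula their dimensions add up to
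$|E(G)|+1$. The rest follows from Lemma~\ref{apex}.
\end{proof}

Up to switching, a signature of $K_{3,3}$ is empty, or a single edge, or
a perfect matching. In the last case we call it \emph{twisted}. Its
matroid is then $\Df$, since $\Delta_{4}$ is the unique simple extension
of \mks. If $M/C\del D\cong\mkt$, then $c\in C$ is a \emph{tip} of this
minor if $M/(C-c)\del D\cong\Df$.

\begin{lem}\label{tipped}
In a crosscap matroid $L(G)$, the element $t$ is a tip of every
\mkt-minor.
\end{lem}

\begin{proof}
The element $t$ is not deleted, as $L(G)\del t$ is cographic. Deleting
and contracting the other elements gives a signed graph $G'$, drawn in
the projective plane with its odd cycles one-sided. A graph whose cycles
are all contractible lies in a disc.

Suppose that $t$ belongs to the minor. Then $G'$ is the $4$-wheel, and
its triangles are odd. The rim and two opposite spokes form a subgraph
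with only even cycles, which therefore lies in a disc. One of its three
vertices of degree two is enclosed by the cycle through the other two.
The other spokes at that vertex are also enclosed, and we obtain a
contractible triangle. This is a contradiction.

So $t$ is contracted, and $G'=K_{3,3}$. The signature is not empty, since
$K_{3,3}$ is not planar. If it is a single edge, then contracting that
edge instead of $t$ returns us to the previous case.
\end{proof}

\subsection{Extensions of $\Df$}

Draw the twisted $K_{3,3}$ with an even \emph{rim} $v_{0}\cdots v_{5}$
and odd \emph{spokes} $v_{i}v_{i+3}$. It embeds in the projective plane
with a hexagonal face, bounded by the rim, and three quadrilateral faces
$v_{i}v_{i+1}v_{i+4}v_{i+3}$. These faces have fifteen \emph{diagonals}.
The hexagon has six \emph{short} diagonals $v_{i-1}v_{i+1}$ and three
\emph{long} diagonals $v_{i}v_{i+3}$, all even. The quadrilaterals have
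six \emph{odd} diagonals $v_{i-1}v_{i+1}$. Each diagonal is a sum of two
elements of $\Df$.

\begin{lem}\label{diag}
In a member of $\cC$, every available point for $\Df$ is an element or a
diagonal. No member of $\cC$ consists of $\Df$ and two long diagonals, or
of $\Df$ and two crossing short diagonals.
\end{lem}

\begin{proof}
Contract $t$ and apply Lemma~\ref{five}. We see that a new point is a
signed edge. If it is not a diagonal, then by symmetry it is the odd copy
of $v_{0}v_{1}$. Switch so that the odd edges of $K_{3,3}$ are
$v_{0}v_{1}$ and $v_{3}v_{4}$. Contracting $v_{3}v_{4}$ now gives
$N_{10}$.

Add the long diagonals $v_{0}v_{3}$ and $v_{1}v_{4}$, and contract
$v_{2}v_{5}$. The even edges and $t$ form \mkt, and the spoke
$v_{0}v_{3}$ extends it to $N_{10}$. Finally, add the short diagonals
$v_{0}v_{2}$ and $v_{1}v_{3}$, contract $v_{4}v_{5}$, and delete
$v_{1}v_{2}$. The triads at $v_{1}$ and $v_{2}$ are on the same line, and
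the other four elements form a quad on that line. This is $Q$.
\end{proof}

Two kinds of crossing pair remain. Let $U_{12}$ be $\Df$ with two
crossing odd diagonals, and let $V_{12}$ be $\Df$ with a long diagonal
and a short diagonal that crosses it.

We need a second description of $\Df$. The triads at $v_{1},v_{3},v_{5}$
have the form $x+L$, $x'+L'$, $x''+L''$, where $L,L',L''$ are
non-concurrent lines in a plane, and $t$ is the point of that plane on
none of them. Call the point of $L$ that is on neither $L'$ nor $L''$ its
\emph{midpoint}. Up to permuting the three lines, the diagonals are as
follows.
\begin{itemize}
\item The odd diagonals are $L\cap L'$ and $x+x'+t$. These two cross.
\item The short diagonals are the midpoints and $x+x'$. The latter
crosses the midpoints of $L$ and $L'$.
\item The long diagonals are $x+(L'\cap L'')$. This one crosses the
midpoint of $L$.
\end{itemize}

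\subsection{The obstructions}

Let $W$ be the plane of non-empty even subsets of $\{1,2,3,4\}$, and put
$p=1234$. Throughout, $\{i,j,k\}=\{1,2,3\}$. Define
\[
L_{0}=\{12,13,23\},\qquad L_{k}=\{ij,k4,p\},\qquad T_{k}=z_{k}+L_{k},
\]
where $z_{1},z_{2},z_{3}$ are new coordinate vectors. Let
$H=\{h_{1},h_{2},h_{3},h_{4}\}$ be a star on $W$, with $h_{a}+h_{b}=ab$.
Its sum is $p$. With $z_{0}=h_{1}+h_{2}+h_{3}$, the set $H-h_{4}$ is the
triad $T_{0}=z_{0}+L_{0}$. Put
\[
Z=T_{0}\cup T_{1}\cup T_{2}\cup T_{3},\qquad Z^{+}=Z+h_{4}.
\]
Contracting $z_{k}+p$ or $z_{k}+ij$ from $Z$ gives $\Df$, with $t=k4$,
together with the diagonal $ij$ or $p$ respectively. In particular
\[
V_{12}\cong Z^{+}/(z_{3}+p)=H\cup T_{1}\cup T_{2}\cup\{12,34\}.
\]

Adding two points to \mks\ gives $C_{11}$ if they are on the same one of
the two missing lines, and $M_{4,11}$ otherwise. We have
$M_{4,11}=H\cup W$, and every larger subset of $\PG$ contains $C_{11}$.

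\begin{lem}\label{patterns}
Each of the following is isomorphic to $N_{10}$.
\begin{enumerate}[(i)]
\item The star $H$, a triad on a line $L\subseteq W-p$, the point $p$,
and two further points of $W-L$.
\item A triad on the line $\{h_{1},h_{2},12\}$, together with $h_{3}$,
$h_{4}$, $13$, $14$, $23$, $24$, and $p$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we can assume that $L=L_{0}$ and that the further points are $24$
and $34$. We have three triads on $L_{0}$, two of which are $z_{0}+L_{0}$
and $14+L_{0}$, and $h_{4}=z_{0}+14+23$. In (ii) the elements other than
$p$ are the edges of a $K_{3,3}$ with $1,2$ in one colour class and $3,4$
in the other.
\end{proof}

\begin{lem}\label{onetip}
Let $M\in\cC$ be $3$-connected with no minor isomorphic to $C_{11}^{*}$,
$M_{4,11}^{*}$, or $Z$. Then:
\begin{enumerate}[(i)]
\item $M$ has no minor $\Delta_{L}(\Df)$ in which $L$ is a line of
available points containing $t$;
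\item no minor of $M$ is obtained from $\Df$ by adding an element in
series with $t$; and,
\item no \mkt-minor of $M$ has two tips.
\end{enumerate}
\end{lem}

\begin{proof}
A $3$-connected coextension of $\Df$ is $C_{11}^{*}$ or $M_{4,11}^{*}$,
so $\Df$ is rigid. By Lemma~\ref{diag}, a line as in (i) contains either
a short and an odd diagonal, or a spoke and a long diagonal. In the first
case $\Delta_{L}(\Df)\cong Z$. In the second it is the coextension that
lifts $t$ and a spoke. This is $3$-connected, since no triad contains
both. So (i) holds, and (ii) follows by Lemma~\ref{rigid}(i). In the
dual, two tips are two elements outside \mks. They cannot be distinct
points, and by (ii) they cannot be parallel.
\end{proof}

\section{An embedding theorem}\label{secemb}

We use two results about graphs, in which bridges have their usual
meaning. Let $S$ be a subdivision of $K_{3,3}$ in a simple $3$-connected
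graph. To \emph{reroute} $S$ is to replace a subpath of a branch by an
$S$-path with the same ends. A lemma of Tutte says that after some
sequence of reroutings no bridge has all its attachments on one
branch~\cite[Section~3]{NT16}.

Let $F$ be a cycle in a graph. A \emph{cross} is a pair of disjoint
$F$-paths whose ends alternate on $F$. A \emph{tripod} is a subdivision
of $K_{2,3}$ with three disjoint, possibly trivial, \emph{legs} joining
the interiors of its three paths to $F$. It meets $F$ only in the ends of
the legs, which are its \emph{feet}. Suppose that no set of at most two
vertices separates another vertex from $F$, and that there is no cross or
tripod. Then the graph can be drawn in a disc with boundary
$F$~\cite[(2.4)]{RS90}.

\begin{thm}\label{embed}
Let $M\in\cC$ be $3$-connected with a $\Delta_{4}$- or $\Df$-minor.
Suppose that neither $M$ nor $M^{*}$ has a minor isomorphic to $C_{11}$,
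$M_{4,11}$, $Z$, $U_{12}$, or $V_{12}$. Then $M$ is a crosscap matroid.
\end{thm}

\begin{proof}
Let $M$ be a smallest counterexample. By Proposition~\ref{dual} we can
assume that $M$ has an \mkt-minor $N$ with a tip $t$. By
Lemma~\ref{onetip}(iii) this tip is unique.

\begin{clm}
$\si(M/t)$ is $3$-connected and graphic.
\end{clm}

\begin{proof}
Suppose that $M/t$ has a $2$-separation $(X,Y)$ with both sides of rank
at least two. We can assume that $N$ has at most one element in $Y$. The
spans of $X\cup t$ and $Y\cup t$ meet in a line $L$ through $t$, and $Y$
reduces to a triad on $L$. So $M_{1}=X\cup L$ is a $3$-connected proper
minor of $M$. In forming $N$, the set $Y$ can only supply a point of $L$
or contract one. So $M_{1}$ also has an \mkt-minor with tip $t$.

By minimality $M_{1}$ is a crosscap matroid, and by
Lemmas~\ref{tipped} and~\ref{onetip}(iii) its distinguished element is
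$t$. The graph of $M_{1}/t$ is $2$-connected, and $L-t$ is a parallel
pair in it. By Menger's theorem it has a $K_{3,3}$-minor in which the two
ends of this pair are not identified. This minor has tip $t$, by
Lemma~\ref{tipped}. Making the same contractions in $X$ with a triad on
$L$ contradicts Lemma~\ref{onetip}(i).

So $\si(M/t)$ is $3$-connected. If it is not graphic, then it is a
crosscap matroid, by Lemma~\ref{graphic} and minimality. Then
Lemma~\ref{tipped} gives $N$ a second tip, a contradiction.
\end{proof}

Thus $M$ comes from a signed graph $G$ whose simplification is
$3$-connected, and $G$ contains a twisted subdivision of $K_{3,3}$. The
next three claims hold for any such subdivision $S$. To \emph{slide} a
vertex of $S$ to an end of its branch is to contract the subpath between
them, after switching to make its edges even.

\begin{clm}\label{balanced}
Every odd cycle meets $S$ in at least two vertices.
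\end{clm}

\begin{proof}
Otherwise, join the cycle to $S$ by two disjoint paths, one of which may
be trivial. Slide their ends to distinct branch vertices. After further
contractions we have a new vertex, joined to one branch vertex by an edge
and to another by two edges of opposite parity. This is a triad on a line
through $t$, contrary to Lemma~\ref{onetip}(i).
\end{proof}

Let $\widetilde{G}$ be the double cover of $G$ in which exactly the even
cycles lift to cycles. By Claim~\ref{balanced}, each bridge of $S$ lifts
to two copies of itself. The preimage $\widetilde{S}$ of $S$ is a
subdivided hexagonal prism, whose faces cover the four faces of $S$.
Label its branch vertices $(i,\pm)$, with $(i,+)$ above $v_{i}$ and
$(i,-)$ above $v_{i+3}$. Give $(i,\pm)$ the \emph{angle} $i$ in
$\mathbb{R}/6\mathbb{Z}$, and interpolate along the branches. A set of
vertices lies on a face if and only if it lies on one of the two
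hexagons, or its angles lie in one interval $[i,i+1]$.

\begin{clm}\label{jump}
If an $S$-path forms an odd cycle with part of one branch, then it joins
the two ends of a spoke. The two ends of any lifted $S$-path lie on a
common face of $\widetilde{S}$.
\end{clm}

\begin{proof}
If the branch is on the rim, then contraction gives an odd copy of a rim
edge, contrary to Lemma~\ref{diag}. If the cycle uses a proper part of a
spoke, then we obtain a triad on a line through $t$, contrary to
Lemma~\ref{onetip}(i). This proves the first statement, and also the
second when the ends are on one branch of $S$.

Suppose that no branch of $S$ contains both ends, and that their lifts
are on no common face. We can slide the lifts to opposite hexagons. Their
angles are in no common interval $[i,i+1]$. Nor are they integers
differing by three, for then both ends would be on one spoke. So we can
slide them to angles that differ by two. This again gives an odd copy of
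a rim edge.
\end{proof}

\begin{clm}\label{face}
The attachments of each lifted bridge lie on a face of $\widetilde{S}$.
\end{clm}

\begin{proof}
Suppose not. Some two attachments have angles in no common interval
$[i,i+1]$. By Claim~\ref{jump} they are on the same hexagon. A third
attachment is off this hexagon, and shares an interval with each of them.
So the three lie on the three branches at a vertex of that hexagon, and
none is equal to that vertex. Slide them away from it, and contract the
interior of the bridge. We obtain $\Df$ with a second triad on the line
$L$ of one of its three triads. The other two triads contract so as to
form, with $t$, a quad on $L$. This gives $Q$.
\end{proof}

By Claim~\ref{jump}, a rerouting either preserves the parity of every
cycle or changes the parity of one spoke. In the latter case the
signature becomes two disjoint edges, which is still twisted. Apply
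Tutte's lemma in a simplification of $G$. An edge parallel to an edge of
$S$ is a long diagonal, by Claim~\ref{jump}. So we can assume that no
lifted bridge has all its attachments on one branch of $\widetilde{S}$.
Each bridge now belongs to exactly one face of $S$.

If each face, with its bridges, can be drawn in a disc, then these discs
give the required embedding of $G$. So some face $F$ has a cross or a
tripod. We work in a lift of $F$ and its bridges, so that signs can be
ignored.

We cannot obtain, by contraction, two vertices that are both adjacent to
the same three branch vertices of $F$, even at the cost of branches
joining those three. For the three vertices define a line $L$, and
Lemma~\ref{twotriads} applies to $\Df\cup L$. Call this forbidden
configuration a \emph{pair of twins}. Nor can a cross have its ends at
four branch vertices. This follows from Lemma~\ref{diag} and the
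exclusion of $U_{12}$ and $V_{12}$.

Suppose that there is a tripod. Its feet cannot be slid to three distinct
branch vertices, so they lie on one branch $\beta$. Within a bridge, take
a shortest path $R$ from the tripod minus its feet to $F-\beta$. If $R$
starts on a leg, then we can move one foot off $\beta$ and obtain twins.
Otherwise there is a cross. One of its paths runs from the middle foot
through one centre of the tripod and along $R$. The other joins the outer
feet through the other centre.

So in all cases there is a cross $P,P'$. Its ends cannot be slid to four
distinct branch vertices. By Hall's marriage theorem, either three ends
lie on one branch, or two ends lie on each of two branches that meet at a
vertex $w$. Suppose that only the latter holds. Slide the two outer ends
away from $w$. The two inner ends are then twins, joined to $w$ and its
two neighbours on $F$.

We can therefore assume that $P$ has both ends on a branch $\beta$, and
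that an end $q$ of $P'$ lies between them. Suppose that the other end
$q'$ of $P'$ is also on $\beta$. Take a shortest path within a bridge
from the interiors of $P$ and $P'$ to $F-\beta$. By symmetry it starts on
$P'$, and we use it to redirect $P'$. So we can assume that
$q'\notin\beta$.

Now take a shortest path, within the bridge of $P$, from an interior
vertex $z$ of $P$ to a vertex $z'$ of $(F-\beta)\cup(P'-q)$. If $z'$ is
on $P'$, contract part of $P'$ so that $z'=q'$. Slide the ends of $P$ to
the ends of $\beta$, and slide $z'$ and $q'$ to branch vertices off
$\beta$. If $z'$ and $q'$ now coincide, then $z$ and $q$ are twins.
Otherwise contract $z$ to one end of $\beta$ and $q$ to the other. One of
the two ways of doing so gives a cross on four branch vertices. This
contradiction completes the proof.
\end{proof}

\section{The sporadic cases}\label{secsp}

In this section availability and rigidity refer to a $3$-connected
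matroid $M\in\cC$. Put
\[
u_{k}=z_{i}+z_{j}+k4,\qquad u_{0}=z_{1}+z_{2}+z_{3}+p,
\]
and define
\[
M_{7,14}^{a}=Z\cup\{u_{3},14\},\quad
M_{7,14}^{b}=Z\cup\{u_{0},p\},\quad
M_{7,14}^{c}=Z\cup\{u_{0},h_{4}\}.
\]

The last of these is highly symmetric. With $a_{k}=z_{k}+p$, the set
$H\cup\{a_{1},a_{2},a_{3}\}$ is a basis, and the other elements are
\[
z_{k}+ij=a_{k}+h_{k}+h_{4},\quad z_{k}+k4=a_{k}+h_{i}+h_{j},\quad
u_{0}=a_{1}+a_{2}+a_{3}.
\]
These triples are the lines of a Fano plane on the basis, so every
collineation induces an automorphism. Let $\sigma$ be the collineation
$(a_{1}\,h_{1})(a_{2}\,h_{2})$. It fixes $h_{4}$, exchanges $u_{0}$ with
$z_{3}+34$, and exchanges $p$ with $u_{3}$. Hence
\begin{equation}\label{sigma}
M_{7,14}^{b}\cong Z\cup\{u_{0},u_{3}\}\quad\text{and}\quad
M_{7,14}^{b}\del(z_{3}+34)\cong Z+u_{3}.
\end{equation}

\subsection{Extensions of $U_{12}$, $V_{12}$ and $Z$}

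Let $U_{12}$ have the odd diagonals $v_{1}v_{3}$ and $v_{0}v_{4}$, and
switch so that only $v_{1}v_{2}$ and $v_{4}v_{5}$ are odd. Put
$t'=v_{2}+v_{5}$, $s=t+t'$, and $\Lambda=\{0,t,t',s\}$. Let
$e_{0},e_{t},e_{t'},e_{s}$ be the sums of $v_{2}$ with
$v_{3},v_{1},v_{0},v_{4}$ respectively, and let
$x_{\lambda}=e_{\lambda}+\lambda$. Then
\begin{equation}\label{ucoord}
U_{12}=\{t,t'\}\cup\{x_{\lambda}:\lambda\in\Lambda\}\cup
\{e_{\lambda}+e_{\mu}:\lambda\neq\mu\}.
\end{equation}
Every permutation of $\Lambda$ is affine, and induces an automorphism of
$U_{12}+s$. Those whose linear part fixes $s$ preserve $U_{12}$.

Consider the fundamental graph for the basis $\{t,t',x_{\lambda}\}$. It
consists of an $8$-cycle $y_{0}\cdots y_{7}$, a $4$-cycle
$w_{0}\cdots w_{3}$, and the edges $y_{n}w_{n\bmod4}$. Rotation by one
step shows that $U_{12}$ is self-dual.

Write $\lambda_{1},\lambda_{2},\lambda_{3}$ for $t,t',s$, and $e_{k}$ for
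$e_{\lambda_{k}}$. The cocycle space of $Z$ is spanned by the triads
$T_{k}$, $\{a_{i},a_{j},h_{k}\}$, and $\{z_{1}+23,z_{2}+13,z_{3}+12\}$.
So $Z^{*}$ is represented by
\begin{equation}\label{zdual}
h_{k}\mapsto e_{i}+e_{j},\quad a_{k}\mapsto e_{k},\quad
z_{k}+ij\mapsto\lambda_{k},\quad z_{k}+k4\mapsto e_{k}+\lambda_{k}.
\end{equation}

\begin{lem}\label{uext}
Every available point outside $U_{12}$ is $s$ or one of the points
$x_{\lambda}+s$. The latter are the four short diagonals that meet
$v_{2}$ or $v_{5}$. No two of these five points can be added together
within $\cC$. The duals of $U_{12}+s$ and $U_{12}+(x_{\lambda}+s)$ are
isomorphic to $Z+u_{0}$ and $Z+u_{3}$ respectively.
\end{lem}

\begin{proof}
By Lemma~\ref{diag} a new point is one of the thirteen other diagonals.
These are $s$, the eight points $x_{\lambda}+t'$ and $x_{\lambda}+s$, and
four points of the form $e_{\lambda}+e_{\mu}+t$. The automorphism that
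exchanges $t$ and $t'$ must also take the new point to a diagonal. This
leaves $s$ and the points $x_{\lambda}+s$.

An automorphism of $U_{12}+s$ takes $x_{\lambda}+s$ to a point
$x_{\mu}+t$, so $s$ cannot be added together with $x_{\lambda}+s$. The
points $x_{0}+s$ and $x_{s}+s$ are crossing short diagonals. By symmetry
it remains to consider $x_{0}+s$ and $x_{t}+s$. Contract $x_{0}=e_{0}$.
On the line $L=\{t',e_{s},e_{s}+t'\}$ we then have the three triads
\[
\{e_{t},\,e_{t}+t',\,e_{t}+e_{s}\},\quad
\{e_{t'},\,e_{t'}+t',\,e_{t'}+e_{s}\},\quad
\{t,\,s,\,e_{s}+s\}.
\]
The first and third are $b+L$ and $b'+L$, where $b+b'=e_{t}+s$. So
$x_{t}=b+b'+t'$ completes an $N_{10}$.

Contracting $x_{0}$ from $U_{12}+s$ or from $U_{12}+(x_{0}+s)$
gives~\eqref{zdual}. In the first case the lifted elements are the three
$e_{k}+\lambda_{k}$, and the corresponding elements of $Z$ have sum
$u_{0}$. In the second case $\lambda_{3}$ is also lifted, and the sum is
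$u_{3}$.
\end{proof}

\begin{lem}\label{vext}
Every available point outside $V_{12}$ is in $W\cup\{z_{1}+z_{2}\}$. If
$M$ has a $V_{12}$-minor, and neither $M$ nor $M^{*}$ has a minor
isomorphic to $C_{11}$, $M_{4,11}$, or $Z$, then $M\cong V_{12}$.
\end{lem}

\begin{proof}
We have $V_{12}\del\{h_{4},12\}\cong\Df$. The diagonals outside
$W\cup V_{12}$ are
\[
z_{1}+13,\quad z_{2}+23,\quad z_{1}+z_{2},\quad z_{1}+z_{2}+34,\quad
z_{n}+z_{0},\quad z_{n}+z_{0}+34\quad(n=1,2).
\]
The permutations $(13)(24)$ and $(14)(23)$ induce automorphisms of
$V_{12}$ that fix $z_{1}$ and $z_{2}$. Every point on the list, except
$z_{1}+z_{2}$, is taken off the list by one of them. This proves the
first statement.

If we add a point of $W$, then contracting suitable elements of $T_{1}$
and $T_{2}$ gives $H\cup W=M_{4,11}$. If we add $z_{1}+z_{2}$, then
contracting $z_{1}+p$ and $z_{2}+13$ gives the copy
$H\cup\{12,23,34,14,p\}$ of \mks\ and two copies of the point $24$. This
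contradicts the dual of Lemma~\ref{onetip}(ii). So no new point is
available, and by Theorem~\ref{sey}(i) it suffices to show that $V_{12}$
is self-dual.

The same contractions take $V_{12}$ to $\Delta_{4}$, so $V_{12}^{*}$ is
$\Df$ with two diagonals. Both $V_{12}/12$ and $V_{12}/34$ have
\mkt-restrictions, so $V_{12}$ is not a crosscap matroid, by
Lemma~\ref{tipped}. Therefore the two diagonals cross, and $V_{12}^{*}$
is $V_{12}$ or the self-dual matroid $U_{12}$. In either case $V_{12}$ is
self-dual.
\end{proof}

\begin{lem}\label{zext}
Every available point outside $Z$ is in
$W\cup\{h_{4},u_{0},u_{1},u_{2},u_{3}\}$. Each $Z+u_{n}$ has a
$U_{12}$-minor. A simple member of $\cC$ of rank seven that properly
contains some $Z+u_{n}$ is isomorphic to $M_{7,14}^{a}$, $M_{7,14}^{b}$,
or $M_{7,14}^{c}$.
\end{lem}

\begin{proof}
Write a new point as $y=w+\sum_{n\in I}z_{n}$, with $w\in\spn{W}$ and
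$I\subseteq\{0,1,2,3\}$. Apply Lemma~\ref{diag} after contracting
$z_{k}+p$ or $z_{k}+ij$. No diagonal involves all three remaining triads,
so $I$ does not contain $\{0,i,j\}$. If $I$ is empty then $y\in W$. The
other cases are as follows.
\begin{itemize}
\item $I=\{0\}$. Then $w=p$, so $y=h_{4}$.
\item $I=\{i\}$. Contracting in $T_{k}$ gives $w=ik$, and contracting in
$T_{j}$ gives $w=ij$. This is impossible.
\item $I=\{0,i\}$. We get $w\in\{0,k4\}\cap\{0,j4\}$, so $w=0$. After
contracting $z_{k}+p$, the short diagonals $y$ and $ij$ cross, which is
impossible.
\item $I=\{i,j\}$. Then $w\in\{0,k4\}$. If $w=0$, then contracting
$z_{i}+jk$ takes $y$ to $z_{j}+jk$, which is neither an element nor a
diagonal. So $y=u_{k}$.
\item $I=\{1,2,3\}$. Then $w+p\in\{0,k4\}$ for each $k$, so $y=u_{0}$.
\end{itemize}

Contracting $z_{3}+12$ from $Z+u_{3}$ or $Z+u_{0}$ gives $U_{12}$, with
odd diagonals $p$ and $z_{1}+z_{2}+34$. By Lemma~\ref{uext}, none of
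$12,13,23$ can be added to this $U_{12}$, and $14$ and $24$ cannot both
be added. We exclude some further pairs.
\begin{itemize}
\item $\{u_{3},p\}$ and $\{u_{3},34\}$. Contracting $z_{3}+p$ or
$z_{3}+34$ respectively gives $U_{12}+12$.
\item $\{u_{3},h_{4}\}$. Contracting $z_{3}+p$ gives $V_{12}+u_{3}$,
contrary to Lemma~\ref{vext}.
\item $\{u_{3},u_{1}\}$. Contracting $z_{2}+p$ gives the two long
diagonals $z_{1}+12$ and $z_{3}+23$.
\item $\{u_{0},34\}$. Contracting $z_{3}+34$ gives $\Df$ and the point
$z_{1}+z_{2}+12$, which is not a diagonal.
\end{itemize}
Up to permuting $\{1,2,3\}$, the pairs that contain some $u_{n}$ and
survive are $\{u_{3},14\}$, $\{u_{0},u_{3}\}$, $\{u_{0},p\}$, and
$\{u_{0},h_{4}\}$. By~\eqref{sigma} these give the three matroids. The
only triple left to consider is $\{u_{0},p,h_{4}\}$. The map $\sigma$
takes this extension to one containing $u_{3}$ and $h_{4}$.
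\end{proof}

\subsection{Matroids with a $U_{12}$-minor}

\begin{lem}\label{uzone}
If $M\in\cC$ is $3$-connected with a $U_{12}$-minor, then $M$ or $M^{*}$
is isomorphic to a minor of $M_{7,14}^{a}$, $M_{7,14}^{b}$, or
$M_{7,14}^{c}$.
\end{lem}

\begin{proof}
Take a sequence $U_{12}=M_{0},M_{1},\ldots$ as in Theorem~\ref{sey}(i).
By duality and Lemma~\ref{uext} we can assume that $M_{1}$, if it exists,
is $Z+u_{0}$ or $Z+u_{3}$. By the same lemma $M_{1}$ has no
$3$-connected coextension in $\cC$. So by Lemma~\ref{zext}, $M_{2}$ is
one of the three matroids, and $M_{3}$ cannot be an extension of it.
Suppose that $M_{3}^{*}=M_{2}^{*}+y$.

If $M_{2}$ is $M_{7,14}^{a}$ or $M_{7,14}^{c}$, then $M_{2}/(z_{3}+12)$
is a simple extension of $U_{12}$. So $M_{2}^{*}$ has a restriction
$Z+u_{0}$ or $Z+u_{3}$, and $M_{3}^{*}$ contradicts Lemma~\ref{zext}.

Let $M_{2}=M_{7,14}^{b}$, and let $e$ be $p$ or one of the elements
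$z_{k}+k4$. By~\eqref{sigma} and Lemma~\ref{uext}, $M_{2}^{*}/e$ is a
simple extension of $U_{12}$, and no further point can be added to it. So
$y$ is in a triangle of $M_{3}^{*}$ with $e$. For some $k$ the triangles
through $p$ and $z_{k}+k4$ are distinct. Their sum is a $4$-element
cocircuit of $M_{2}$ containing $p$ and $z_{k}+k4$.

A cocircuit that contains $p$ meets each of $T_{1},T_{2},T_{3}$. If it
has four elements, then it avoids $T_{0}$, so its functional vanishes on
$L_{0}$. It then meets $T_{k}$ in $z_{k}+ij$ alone. This is a
contradiction.
\end{proof}

\subsection{The obstructions of rank four}

\begin{lem}\label{czone}
If $M\in\cC$ is $3$-connected with a $C_{11}$-minor, then $r(M)=4$.
\end{lem}

\begin{proof}
The complement of $C_{11}$ in $\PG$ is a line and a point. Hence, for any
line $L$, two non-trivial cosets of $\spn{L}$ each contain at least three
elements of $C_{11}$. So $\Delta_{L}(C_{11})$ has an \mkt-restriction. It
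is not graphic, since it contracts to at least ten points of $C_{11}$,
and the complement of $M(K_{5})$ in $\PG$ contains no line. By
Lemma~\ref{five} it is not in $\cC$. By Lemma~\ref{rigid}(ii) it now
suffices to show that $C_{11}$ is rigid, and we have just excluded
coextensions of weight two.

The cosets of the missing line divide $C_{11}$ into parts of sizes $4$,
$4$ and $3$. Let $A$ be the union of the first two. Deleting any element
of $A$ leaves $\Delta_{4}$, on which a coextension has weight at most
two, by the dual of Lemma~\ref{diag}. So the weight is at most three, and
if it is three then each element of $A$ is in a representative of size
three. There are then at least three such representatives.

Every non-empty cocycle has at least five elements, and those with six
elements have exactly two outside $A$. So the representatives are
pairwise disjoint, and each has exactly one element outside $A$. Hence
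there are only three of them, and they cover only six elements of $A$, a
contradiction.
\end{proof}

\begin{lem}\label{mzone}
Let $M\in\cC$ be \ifc\ with no $C_{11}$- or $U_{12}$-minor. If $M$ has an
$M_{4,11}$-minor, then $r(M)=4$.
\end{lem}

\begin{proof}
A coextension of $M_{4,11}=H\cup W$ has a unique representative
$f\subseteq W$. Call the sets $L_{k}-p$ \emph{matchings}.

\begin{clm}\label{lifts}
If the coextension is in $\cC$, then either $f$ is a proper subset of
$L_{1}$, $L_{2}$, or $L_{3}$, or $f$ is equivalent to a single element of
$H$. In the latter case $f$ meets all three matchings.
\end{clm}

\begin{proof}
Deleting any matching leaves \mks. Each remaining matching $\{ab,cd\}$
accounts for the three triangles $\{h_{a},h_{b},ab\}$,
$\{h_{c},h_{d},cd\}$, and $\{ab,cd,p\}$. Suppose that $0$, $1$, or $2$ of
its elements are lifted. The number of these triangles that are broken is
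$0$, $2$, or $2$ if $p\notin f$, and $1$, $1$, or $3$ if $p\in f$. By
Lemma~\ref{five}, if $p\notin f$ then $f$ lies in one matching. If
$p\in f$, then $f$ has at most one element in each matching.

It remains to treat the case that $p,12,13\in f$, up to symmetry. If
$14\in f$, then $f$ is equivalent to $\{h_{1}\}$. Otherwise, with $x$ the
new element, $\{x,x+12,x+13\}$, $\{h_{1},h_{2},h_{3}\}$, and
$\{14,24,34\}$ are three triads on $L_{0}$. The coextension is not
graphic, so this contradicts Lemma~\ref{five}.
\end{proof}

In $M^{*}$ the minor $M_{4,11}^{*}$ is rigid, since $M$ has no
$C_{11}$-minor. By Claim~\ref{lifts}, no line of available points
contains an element of $H$. So by Lemma~\ref{rigid}(i), no minor of $M$
is obtained from $M_{4,11}$ by adding an element in series or parallel
with an element of $H$.

Write $M_{4,11}=M/C\del D$. Every element outside $H$ has its
\emph{image} in $M/C$ in $W\cup\{0\}$. Let $\Gamma$ be the fundamental
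graph of $M/H$ with respect to $C$.

\begin{clm}
No component of $\Gamma$ contains two elements whose images are in
different matchings.
\end{clm}

\begin{proof}
Let $x_{0},c_{1},x_{1},\ldots,c_{n},x_{n}$ be a shortest path between two
such elements. We can assume that their images are $12$ and $13$, and we
use them as those elements of $M_{4,11}$. If $n=1$, then $c_{1}$ lifts
both, so by Claim~\ref{lifts} it is in series with an element of $H$.
This was excluded, so $n\geq2$.

Contract the rest of $C$. Then $x_{0}=12+c_{1}$ and $x_{n}=13+c_{n}$. By
minimality, $x_{m}=c_{m}+c_{m+1}+\epsilon_{m}p$ for $0<m<n$, where
$\epsilon_{m}\in\{0,1\}$. Also by minimality, the elements with images
$14$ and $23$ involve no $c_{m}$, those with image $34$ can involve only
$c_{1}$, and those with image $24$ only $c_{n}$. Contract
$x_{2},\ldots,x_{n-1}$, so that $x_{1}=c_{1}+c_{n}+\epsilon p$.

Suppose that $\epsilon=0$, and contract $x_{1}$ too. If some
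$\epsilon_{m}$ is $1$, then some $c_{m'}$ becomes $c_{1}+p$, and we use
it as $p$. Otherwise the original $p$ still has image $p$. We obtain a
coextension by $c_{1}$ that lifts $12$ and $13$, but neither $14$ nor
$23$. This contradicts Claim~\ref{lifts}.

So $\epsilon=1$, and we use $x_{1}$ as $p$. Then $c_{1}$ lifts $12$ and
$p$, so it does not lift $34$. Likewise $c_{n}$ does not lift $24$. Put
$t=x_{0}$, $t'=x_{n}$, and $(e_{0},e_{t},e_{t'},e_{s})=(h_{1},12,13,14)$.
The elements $H$, $23$, $24$, $34$, $c_{1}$, $c_{n}$, $x_{0}$, $x_{1}$,
$x_{n}$ are now exactly those in~\eqref{ucoord}. So $M$ has a
$U_{12}$-minor, a contradiction.
\end{proof}

Let $X_{k}$ be the union of the components whose images all lie in
$L_{k}\cup\{0\}$. Then $X_{k}$ is $3$-separating and avoids $H$, so
$|X_{k}|\leq3$. The element $p$ lies in some $X_{k}$, which also contains
the other two elements of $L_{k}$. So this $X_{k}$ avoids $C$, and $p$ is
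an isolated vertex of $\Gamma$. Hence $p$ lies in all three sets $X_{k}$,
and they all avoid $C$. As they cover $\Gamma$, the set $C$ is empty.
\end{proof}

\subsection{Matroids with a $Z$-minor}

\begin{lem}\label{zzone}
Let $M\in\cC$ be \ifc\ with a $Z$-minor and no minor isomorphic to
$C_{11}$, $M_{4,11}$, or $U_{12}$. Then $M$ is isomorphic to $Z^{+}$ or
to a restriction of $M_{11,21}^{*}$.
\end{lem}

\begin{proof}
We first show that $Z$ is rigid. In~\eqref{zdual}, put
$g_{k}=e_{k}+\lambda_{k}$. Then $\si(Z^{*}/g_{k})\cong\Delta_{4}$, to
which no point can be added. So a new point $y$ satisfies
$y+g_{k}\in Z^{*}$ for all $k$. The only other way to write $g_{1}+g_{2}$
as a sum of two elements is $\lambda_{3}+(e_{1}+e_{2})$. Hence
$y+g_{1}\in\{g_{2},\lambda_{3},e_{1}+e_{2}\}$. By symmetry
$y+g_{1}\in\{g_{3},\lambda_{2},e_{1}+e_{3}\}$, a contradiction.

Contractions in $T_{1},T_{2},T_{3}$ can supply any two points from each
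of $L_{1},L_{2},L_{3}$. So by Lemma~\ref{patterns}(ii),
\begin{equation}\label{noH}
\Delta_{L}(Z^{+})\notin\cC\quad\text{for}\quad L=\{h_{a},h_{b},ab\}.
\end{equation}

Next, $Z^{+}$ is rigid. Deleting any element of $H$ leaves a copy of $Z$.
So a $3$-connected coextension has weight two, and each $h_{a}$ is in a
representative $\{h_{a},y_{a}\}$. By~\eqref{noH} the $y_{a}$ are outside
$H$, and they are distinct since $Z^{+}$ has no series pair. Each
$\{h_{a},h_{b},y_{a},y_{b}\}$ is a cocycle whose functional vanishes on
$p$ but not on $W$. This forces all four $y_{a}$ into
$\{z_{1}+p,z_{2}+p,z_{3}+p\}$, which is impossible.

Let $N=Z^{+}$ if this is a minor of $M$, and let $N=Z$ otherwise. By
Lemma~\ref{zext}, every available point is in $N\cup W$. Let $S$ be a
restriction of $M$ that is a series extension of $N$. Let $S_{n}$ be the
part of $S$ corresponding to $T_{n}$, except that $S_{0}$ corresponds to
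$H$ if $N=Z^{+}$. In that case, Lemma~\ref{rigid}(i) and~\eqref{noH} show
that $S_{0}=H$, and that no ear projects into $H$.

Modulo $W$, the spans of the $S_{n}$ are independent. If a vector has a
non-zero component in one of them, then some projection on that $S_{n}$
keeps it non-zero. These projections can be chosen independently.
Therefore every ear lies in $\spn{W}$ or in one $\spn{S_{n}}$. By
Lemma~\ref{ears}(i), a bridge with an ear in $\spn{S_{n}}-\spn{W}$ has
its whole attachment space in $\spn{S_{n}}$.

Now consider the bridges of the subspace $\spn{W}$. We have shown that
the sets $S_{n}$ lie in four different ones. The bridge containing
$S_{n}$ has attachment space $\spn{L_{n}}$, except that $H$ is itself a
bridge when $N=Z^{+}$.

Suppose that some further bridge has attachment space $\spn{W}$. It
reduces to a star. If the sum of this star is not $p$, then one of
$L_{1},L_{2},L_{3}$ avoids the sum, and the triads on the other two
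supply all four points off that line. This contradicts
Lemma~\ref{patterns}(i). So the sum is $p$, and $N=Z^{+}$. Deleting an
element from this star leaves a triad on a line that avoids $p$. But $H$
and such a triad also give $N_{10}$, by Lemma~\ref{patterns}(i), since
$T_{1}$ and $T_{2}$ supply $p$ and two further points off the line.

So every bridge other than $H$ is attached within a line of $W$. For each
line, the union of the bridges attached within it is $3$-separating, and
so has at most three elements. It follows that every bridge of positive
rank, other than $H$, is a triad, and that these triads are on distinct
lines. No point of $W$ is an element, since $L_{1},L_{2},L_{3}$ cover $W$
and each carries a triad. If $N=Z$, then $M$ is a restriction of
$M_{11,21}^{*}$. If $N=Z^{+}$, then we have seen that no triad is on a
line avoiding $p$, so $M=Z^{+}$.
\end{proof}

\section{Proof of the main result}\label{secmain}

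\begin{proof}[Proof of Theorem~\ref{main}]
The listed matroids have no $N_{10}$-minor. For the graphic, cographic
and crosscap matroids, use the non-regularity of $N_{10}$ and
Proposition~\ref{dual}. The matroid $\AG$ has rank five and no triangle.
The matroids $T_{12}$ and $M_{11,21}$ have no \mkt-minor. The other three
are treated in Proposition~\ref{check}.

Conversely, let $M$ be \ifc\ with no $N_{10}$-minor. By Lemma~\ref{rten}
we can assume that it has no $R_{10}$-minor. Then $M\in\cC$, by
Lemmas~\ref{quad} and~\ref{rtwelve}. By Theorems~\ref{old}(i)
and~\ref{zhou} we can assume that $M$ has a $\Delta_{4}$- or $\Df$-minor.
If $M$ is not a crosscap matroid, then by Theorem~\ref{embed} one of $M$
and $M^{*}$ has a minor isomorphic to $U_{12}$, $C_{11}$, $M_{4,11}$,
$Z$, or $V_{12}$. Take the first matroid in this list that occurs in
either, and dualize if necessary so that it occurs in $M$.

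If it is $U_{12}$, apply Lemma~\ref{uzone}. If it is $C_{11}$ or
$M_{4,11}$, then by Lemmas~\ref{czone} and~\ref{mzone} the matroid $M$ is
a restriction of $\PG$, which is a minor of $\AG$. If it is $Z$, apply
Lemma~\ref{zzone}. If it is $V_{12}$, then $M\cong V_{12}$ by
Lemma~\ref{vext}. Since $Z^{+}$ and $V_{12}$ are minors of
$M_{7,14}^{c}$, statement (iii) holds in every case.
\end{proof}

Finally we show how the \mob\ matroids emerge when \mkt\ is excluded.

\begin{cor}\label{recover}
An \ifc\ binary matroid $M$ with more than $21$ elements and no
\mkt-minor is cographic or is a \mob\ matroid.
\end{cor}

\begin{proof}
Assume that $M$ is not cographic. A simple $3$-connected graph with no
$K_{3,3}$-minor is planar or is $K_{5}$~\cite{Hal43}. So $M$ is not
graphic, and by Theorem~\ref{main} it is a crosscap matroid $L(G)$. The
simplification of $G$ is $3$-connected, because $M$ is \ifc. It is not
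$K_{5}$, because $|E(M)|>21$. So we can redraw the signed graph $G$ on
the sphere. No vertex meets every odd cycle, as $M$ is not graphic. Any
two odd faces meet, because any two one-sided cycles do.

By a theorem of Chen, Grigni and Papadimitriou on pairwise touching
regions~\cite[Section~2.2]{CGP}, one of the following holds: (a) all odd
faces but one share a vertex $h$; (b) there are three vertices such that
each odd face contains two of them; or, (c) there are four odd faces, and
no three share a vertex. Join a point inside each odd face to the
vertices that witness its intersections. In case (a), we use $h$ and one
vertex common to each face at $h$ and the last odd face.

These arcs cut the sphere into regions, each of which has at most three
vertices on its boundary and contains no odd cycle. The edges in a region
form a $3$-separating set of $M$. They cannot be all but at most two of
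the edges of $G$, since the remaining edges would join boundary vertices,
and some vertex would then meet every odd cycle. So each region contains
at most three edges. They join boundary vertices or form the star of a
vertex of degree three.

In case (c) there are four regions. In case (b) there are two, apart from
those that contain only edges among the three vertices. In both cases $G$
has at most twelve edges, a contradiction. In case (a), $G$ is a minor of
a signed wheel with hub $h$, an odd rim, and each spoke present with both
signs. The matroid of such a wheel is a triangular \mob\ matroid. Every
\ifc\ non-cographic minor of a \mob\ matroid is a \mob\
matroid~\cite[Lemma~3.8]{MRW10}, so the result follows.
\end{proof}

\appendix

\section{Sporadic matroids}

\begin{prop}\label{check}
None of $M_{7,14}^{a}$, $M_{7,14}^{b}$, $M_{7,14}^{c}$ has an
$N_{10}$-minor.
\end{prop}

\begin{proof}
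Since $N_{10}$ is $3$-connected, each triad of a matroid is either a
triad of a given $N_{10}$-minor or contains a contracted element. Recall
that $N_{10}$ has only two triads, and that they meet. Put $t=z_{3}+12$.

\emph{The matroid $M=M_{7,14}^{b}$.} The sets $T_{0}$ and
$\{z_{i}+p,z_{j}+p,h_{k}\}$ are four triads. So by symmetry $z_{3}+p$ or
$h_{3}$ is contracted. Now $M/(z_{3}+p)$ is $\Df$ with the non-crossing
diagonals $12$, $p$, $z_{1}+z_{2}$, so it is a crosscap matroid.

For $M/h_{3}$ we use Lemma~\ref{apex}. Up to a parallel element, $M/t$ is
$U_{12}$, with $h_{3}$ in the role of $t'$. So $M/h_{3}/t$ is graphic. In
$M/h_{3}\del t$, which has corank six, the cycles
\begin{gather*}
\{p,z_{1}+23,z_{1}+14\},\quad\{p,z_{2}+13,z_{2}+24\},\\
\{23,z_{1}+p,z_{1}+14\},\quad\{13,z_{2}+p,z_{2}+24\},\quad
\{13,23,z_{3}+p,z_{3}+34\},\\
\{z_{1}+p,z_{2}+p,z_{3}+p,u_{0}\},\quad
\{z_{1}+23,z_{2}+13,z_{3}+34,u_{0}\}
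\end{gather*}
cover each element twice. They are the vertex stars of a connected graph
on seven vertices, so $M/h_{3}\del t$ is cographic.

\emph{The matroid $M_{7,14}^{c}$.} Its automorphisms are transitive on
the points and on the lines of the Fano plane in Section~\ref{secsp}. So
each single-element deletion is isomorphic to $Z+u_{0}$ or $Z^{+}$. The
first is a restriction of $M_{7,14}^{b}$. In the second, two of the
disjoint triads $T_{1},T_{2},T_{3}$ contain contracted elements. So an
$N_{10}$-minor is, without loss of generality, a restriction of
$H\cup W\cup T_{3}$ that contains $T_{3}$. But the line of a triad of
$N_{10}$ has two further cosets with three elements each, whereas the
relevant cosets of $\spn{L_{3}}$ contain $4$, $2$, and $2$ points.

\emph{The matroid $M=M_{7,14}^{a}$.} The matroid $M/(z_{3}+p)$ is $\Df$
with the non-crossing diagonals $12$, $14$, $u_{3}$. It is a crosscap
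matroid with distinguished element $t$. Since $T_{3}$ is a triad, it
follows that $M\del t$ is cographic. Also $M/t$ has the form
$U_{12}+(x_{\lambda}+s)$. By Lemma~\ref{uext} and~\eqref{sigma}, its dual
is a restriction of $M_{7,14}^{b}$. So $t$ belongs to every
$N_{10}$-minor.

By Lemma~\ref{apex}, no element $e$ for which $M/t/e$ is graphic can be
contracted. This applies to $z_{3}+p$ and $h_{3}$, which play the roles
of the two elements $t,t'$ in~\eqref{ucoord}. It also applies to
$z_{3}+34$. Indeed, contracting this element and $t$ contracts $p$. What
remains is a triangle on $L_{0}$, a vertex joined to its three corners,
and two adjacent vertices that are each joined to two corners, up to
parallel elements.

Hence $T_{3}$ is a triad of the minor, and $T_{0}$ is not. So $h_{1}$ or
$h_{2}$ is contracted. The other then becomes the point $12$, which is in
a triangle with two elements of $T_{3}$, so it is deleted. After that
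deletion, the contracted element is in series with $h_{3}$. We could
therefore contract $h_{3}$ instead, which has been excluded.
\end{proof}

\end{document}
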